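# A short proof that an intrinsically knotted graph can be one edge away from linkless

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattman, Naimi, Pavelescu and Pavelescu found an intrinsically knotted graph that becomes linklessly embeddable after deleting one edge, and also after contracting one edge. Their proof of intrinsic knottedness has 38 subcases, each checked with diagrams. We prove the theorem for the same graphs in two short steps, with no diagrams and no computation. We also construct the linkless embeddings directly.

## 1. Introduction

All embeddings are piecewise linear. A graph is *intrinsically knotted* if every embedding of it in $S^3$ contains a nontrivial knot. It is *intrinsically linked* if every embedding contains a nontrivial two-component link.

**The graph $G_{10,26}$** consists of a complete graph on $a,b,c,d$, four *middle vertices* $p,q,r,s$, and two *poles* $x,y$. Its remaining twenty edges are as follows.

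| middle vertex | neighbours |
|---|---|
| $p$ | $a,b,c,x,y$ |
| $q$ | $a,b,c,x,y$ |
| $r$ | $a,c,d,x,y$ |
| $s$ | $b,c,d,x,y$ |

Exchanging $p\leftrightarrow q$ is an automorphism. So is the simultaneous exchange $a\leftrightarrow b$, $r\leftrightarrow s$.

**The graph $G_{11,35}$** is built from the octahedron whose nonadjacent pairs are $\{a,s\},\{b,r\},\{d,q\}$. Join a vertex $c$ to all six vertices. Then add four more vertices in turn, joining

$$p \text{ to } a,b,c,q;\qquad y \text{ to } c,q,r,s;\qquad t \text{ to } y,q,r,s;\qquad x \text{ to } t,q,r,s. \tag{1}$$

Finally add the edge $pt$.

These are the graphs of [MNPP], where $a,b,c,d,p,q,r,s,x,y,t$ are called $1,8,4,9,2,3,5,6,7,10,11$.

**Theorem.**

1. *Every embedding of $G_{10,26}$ or of $G_{11,35}$ contains a knot with Arf invariant $1$. In particular, both graphs are intrinsically knotted.*
2. *The graphs $G_{11,35}-pt$ and $G_{11,35}/pq$ have embeddings in which every knot and every link is trivial. In particular, neither is intrinsically linked.*

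### Previous work

Robertson, Seymour and Thomas [RST] proved that intrinsically knotted graphs are intrinsically linked. Foisy [F2] showed that deleting a vertex from an intrinsically knotted graph need not leave an intrinsically linked graph. The theorem above does the same for deleting or contracting an edge. It is the main result of Mattman, Naimi, Pavelescu and Pavelescu [MNPP].

Their proof of part 1 follows Foisy's method [F1] of combining two links to produce a knot. It compares the links in six subgraphs through 38 subcases, seven of which split again. Their proof of part 2 invokes a theorem on clique sums. The 2026 survey [MP] lists [MNPP] as the proof by hand for $G_{10,26}$, and I know of no other. Part 1 can also be verified by computer with the algorithm of Miller and Naimi [MN].

### What is new

The contribution is the proof. We also use Foisy's method, but first establish a vanishing statement: if there is no knot of Arf invariant $1$, then a 4-cycle through both poles has even linking number with every cycle disjoint from it. This makes the poles interchangeable, and one further comparison of two links gives a contradiction. For part 2 we give a straight-line embedding and check it directly.

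No result of [MNPP] is assumed. The external inputs are the classical Conway–Gordon–Sachs theorem and the Polyak–Viro formula for the Arf invariant, both stated below. The supplementary minimality results of [MNPP] are not treated here.

## 2. Standard tools

We write $[v_1v_2\cdots v_n]$ for a cycle. An *odd link* is a pair of disjoint cycles with odd linking number. Linking number mod 2 with a fixed cycle is additive under mod 2 sums of cycles disjoint from it.

Shrinking a path in an embedded graph to a point gives an embedding of the contracted graph. Each knot or link in the result is isotopic to the corresponding one in the original graph.

Let $G_7$ be obtained from $K_6$ by deleting the edges of a triangle and joining its three vertices to a new vertex. Doing this to two disjoint triangles gives $K_{4,4}^-$, which is $K_{4,4}$ with one edge removed.

**Fact A** (Conway–Gordon [CG], Sachs [S]). *Every embedding of $K_6$, $G_7$ or $K_{4,4}^-$ contains an odd link.*

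**Fact B** (Polyak–Viro [PV, §1.2]). *Traverse a knot diagram from a base point. The Arf invariant is the parity of the number of pairs of crossings $(\alpha,\beta)$ that are met in the order: under at $\alpha$, over at $\beta$, over at $\alpha$, under at $\beta$.*

Say that two cycles *touch* if their intersection is a path, possibly a single vertex. The following is a form of the $D_4$ lemma of Foisy [F1] and Taniyama–Yasuhara [TY]. We include a proof for completeness.

**Lemma.** *Let $(A,A')$ and $(B,B')$ be odd links in an embedded graph. Suppose that three of the four pairs in $\{A,A'\}\times\{B,B'\}$ touch. Suppose that the fourth pair either touches, or is disjoint and joined by a path avoiding the other two cycles. Then the graph contains a knot with Arf invariant $1$.*

*Proof.* Take the joining path, if there is one, to be minimal. The four pairs then determine four disjoint paths. Shrink each to a point. The cycles $A,B,A',B'$ become a ring of four circles $C_1,C_2,C_3,C_4$, each consisting of two arcs between consecutive points. Choosing one arc from each circle gives 16 knots. Fix a diagram of the ring, and traverse each knot in the order $C_1,C_2,C_3,C_4$, starting at $C_4\cap C_1$.

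Sum Fact B over the 16 knots. If the four strands at a pair $(\alpha,\beta)$ miss some $C_i$, the choice of arc in $C_i$ is irrelevant, so the pair is counted an even number of times. Otherwise the four strands determine the knot. The pair is then counted exactly when $C_1$ passes under $C_3$ at $\alpha$ and $C_2$ passes over $C_4$ at $\beta$. The sum of the 16 Arf invariants is therefore

$$\operatorname{lk}(C_1,C_3)\operatorname{lk}(C_2,C_4)\equiv 1\pmod 2. \qquad\square$$

## 3. Proof of part 1

Contracting $pt$ in $G_{11,35}$ to a vertex named $p$ gives a graph containing $G=G_{10,26}$. So it suffices to treat $G$. Suppose that $G$ is embedded with no knot of Arf invariant $1$.

For $w\in\{a,b,c\}$, let $H_w$ be the subgraph formed by all edges between

$$\{p,q,r,s\}\quad\text{and}\quad\{a,b,c,x,y\}\setminus\{w\},$$

together with the path $bdr$ when $w=c$. The only edges missing between $\{p,q,r,s\}$ and $\{a,b,c,x,y\}$ are $as$ and $br$. Hence each $H_w$ is a copy of $K_{4,4}^-$, with the path $bdr$ serving as the edge $br$ in $H_c$.

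By Fact A, each $H_w$ contains an odd link. Its components are 4-cycles of $K_{4,4}^-$, so each has two vertices in each of the displayed sets. We will use throughout that they have no chords in $H_w$: an edge of $H_w$ with both ends on one component belongs to that component.

Call $[xiyj]$ a *square* if $i$ and $j$ are distinct middle vertices.

### Step 1. No square belongs to an odd link.

Suppose that a square $S=[xiyj]$ does. In $G-V(S)$ the vertex $c$ is adjacent to all the others, so every cycle there is a mod 2 sum of triangles. Thus $(S,T)$ is an odd link for some triangle $T$. Since

$$[abc]=[abd]+[acd]+[bcd],$$

we may take $T\ne[abc]$. By the symmetry $a\leftrightarrow b$, $r\leftrightarrow s$, we may then assume that $T$ contains at most one of $a,c$. It also contains no pole and at most one middle vertex. Therefore $T$ contains $b$ or $d$, and it meets $H_b$ in a single vertex or a single edge.

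Let $(A,A')$ be an odd link in $H_b$. We may assume that $i$ and $j$ lie on different components. Indeed, if they lie on the same component, the other has a middle vertex $k\notin T$. Since $S=[xiyk]+[xkyj]$, one of these two squares links $T$ oddly and can replace $S$.

Now $S$ meets each of $A,A'$ in one middle vertex, together with its edges to whichever poles lie on that component. So $S$ touches both.

The triangle $T$ touches one component, say $A$, and either touches or misses $A'$. If it misses $A'$, let $l$ be the middle vertex of $A'$ not on $S$. Every middle vertex is adjacent to an end of the edge $bd$. So some path with vertices in $\{b,d,l\}$ joins $T$ to $A'$, and it avoids $A$ and $S$. In either case the Lemma gives a contradiction.

### Step 2. Two links that force a knot.

Take the triangle $[abc]$, the nine edges between $\{a,b,c\}$ and $\{p,q,d\}$, and the paths $xp$, $xq$, $xrd$. They form a subdivision of $G_7$, which contains an odd link $(B,B')$ by Fact A. Two disjoint cycles in $G_7$ are a triangle and a 4-cycle through the new vertex. Hence, up to the symmetry $p\leftrightarrow q$,

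$$(B,B')=([uvd],\,[wpxq])\quad\text{or}\quad(B,B')=([uvp],\,[wqxrd]), \tag{2}$$

where $\{u,v,w\}=\{a,b,c\}$.

For this $w$, choose an odd link $(A,A')$ in $H_w$. By Step 1 neither component is a square. So each contains exactly one pole and exactly one of $u,v$. Neither contains $w$, and a component containing $d$ contains the whole path $bdr$. It follows that $B$ meets each of $A,A'$ in a vertex or an edge. Thus $B$ touches both.

If the two middle vertices of $B'$ lie on different components, then $B'$ also touches both. Indeed, each intersection consists of one middle vertex, possibly with its edges to $x$ and $d$. This contradicts the Lemma.

So both middle vertices of $B'$ lie on one component, say $A$. Replacing $x$ by $y$ changes $B'$ by a square disjoint from $B$. By Step 1, the link $(B,B')$ remains odd. We may therefore assume that $B'$ uses the same pole as $A$. Then $B'$ is disjoint from $A'$. It meets $A$ in the two-edge path through that pole, possibly extended by $rd$, so it touches $A$.

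It remains to join $B'$ to $A'$ while avoiding $A$ and $B$. The middle vertices of $A'$ are the two not on $B'$, and one of them is $s$. A single edge suffices:

- If $w\ne a$, use $ws$.
- If $w=a$, use $ar$ for the first link in (2) and $ds$ for the second. (Here $d\notin H_a$.)

The Lemma again gives a contradiction. This proves part 1. $\square$

## 4. Proof of part 2

In this section a *link* may have any number of components, including one. We follow the construction of $G_{11,35}-pt$, using straight edges and checking that all links remain trivial.

Draw the octahedron in a horizontal plane with outer face $[abd]$, so that $[abq]$ and $[qrs]$ are bounded faces. Place $c$ above the plane and join it to all six vertices. In any link, a component through $c$ bounds the cone from $c$ over its planar part. The other components bound disjoint discs with interiors below the plane. So every link is trivial.

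Now add $p,y,t,x$ in turn. Place each inside the solid tetrahedron spanned by its four neighbours in (1). Just before each insertion, that tetrahedron meets the graph only in its six edges. This holds for the first two because they are cones over distinct bounded faces. Each of the last two is one of the four pieces into which the preceding insertion divided its tetrahedron.

Let $v$ be the vertex just added, and consider a link containing a path $uvu'$. The edge $uu'$ is in the graph, and the flat triangle with corners $u,v,u'$ meets the graph only in its boundary.

- If $uu'$ belongs to the link, then $[uvu']$ is a split unknotted component, and the rest of the link lies in the previous graph.
- Otherwise, slide $uvu'$ across the triangle onto $uu'$. This gives an isotopic link in the previous graph.

By induction, every link in this embedding of $G_{11,35}-pt$ is trivial.

Finally, the neighbours of $p$ in $G_{11,35}$ other than $q$ are $a,b,c,t$, and all four are adjacent to $q$. After discarding parallel edges as usual,

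$$G_{11,35}/pq\;\cong\;G_{11,35}-p\;\subset\;G_{11,35}-pt .$$

This proves part 2. $\square$

**Remark.** The proof also gives a ten-vertex example for contraction, for which [MNPP] uses a separate graph $G_{10,30}$. The graph $G_{10,26}+pq$ is intrinsically knotted by part 1. Contracting $pq$ gives $G_{10,26}-p$, which is a subgraph of $G_{11,35}-pt$ and hence is not intrinsically linked.
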